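\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mp}{\mathcal{M}^{+}(\R^n)}
\newcommand{\capa}{\operatorname{cap}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Wolff's inequality for general measures]
{Quasilinear equations with sub-natural growth terms and Wolff's inequality for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-\Delta_p u=\sigma u^q$ in $\R^n$, $0<q<p-1$, and its fractional analogues. Verbitsky proved an enhanced Wolff inequality for the associated intrinsic potential, and deduced a criterion for the existence of solutions in $L^r(\R^n)$. For each $r>p-1$ we determine all Radon measures $w$ for which the inequality, or the criterion, holds in $L^r(w)$. They are described by a capacitary condition on single balls, akin to Muckenhoupt's $C_p$ condition.

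The same condition characterizes the measures in the Muckenhoupt--Wheeden inequality for Riesz and Wolff potentials. We show that it is not sufficient for any $r\le p-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper is concerned with the integrability of solutions to the problem
\begin{equation}\label{pde}
\begin{cases}
-\Delta_p u=\sigma u^q,\quad u\ge0\quad\text{in }\R^n,\\
\liminf\limits_{x\to\infty}u(x)=0,
\end{cases}
\end{equation}
where $1<p<n$, $0<q<p-1$, and $\sigma$ belongs to the class $\Mp$ of nonnegative Radon measures. A solution is a $p$-superharmonic function $u\in L^q_{\rm loc}(\sigma)$ with Riesz measure $u^q\,d\sigma$. By the estimates of Kilpel\"ainen and Mal\'y \cite{KiMa}, problem \eqref{pde} is closely tied to the case $\alpha=1$ of the integral equation
\begin{equation}\label{int}
u=\W_{\alpha,p}(u^q\,d\sigma)\quad\text{in }\R^n,\qquad u\in L^q_{\rm loc}(\sigma).
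\end{equation}
Here $1<p<\infty$, $0<\alpha<\frac np$, the equation is required at every point (the value $+\infty$ is allowed), and
\[
\W_{\alpha,p}\mu(x)=\int_0^\infty\left[\frac{\mu(B(x,\rho))}{\rho^{n-\alpha p}}\right]^{\frac1{p-1}}\frac{d\rho}{\rho}
\]
is the Havin--Maz'ya--Wolff potential. When $p=2$, it is a multiple of the Riesz potential $\I_{2\alpha}\mu=|x|^{2\alpha-n}*\mu$. We write $\capa$ for the Riesz capacity
\[
\capa(E)=\inf\{\|f\|^p_{L^p(\R^n)}:\ f\ge0,\ \I_\alpha f\ge1\text{ on }E\},
\]
which is comparable to the usual $p$-capacity if $\alpha=1$.

Bounded solutions for $p=2$ were described by Brezis and Kamin \cite{BK}. To treat general solutions, Cao and Verbitsky \cite{CV} introduced the \textit{intrinsic} potential
\[
\K_{\alpha,p,q}\sigma(x)=\int_0^\infty\left[\frac{\kappa(B(x,\rho))^{\frac{q(p-1)}{p-1-q}}}{\rho^{n-\alpha p}}\right]^{\frac1{p-1}}\frac{d\rho}{\rho},
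\]
in which $\kappa(E)=\kappa_\sigma(E)\in[0,\infty]$ is the best constant in
\begin{equation}\label{kappa}
\Big(\int_E(\W_{\alpha,p}\nu)^q\,d\sigma\Big)^{\frac1q}\le\kappa(E)\,\nu(\R^n)^{\frac1{p-1}},\qquad\nu\in\Mp .
\end{equation}
We will use the following result, proved in \cite{CV} for minimal solutions and in \cite{V3} for all solutions. \textit{Let $\sigma\ne0$. Equation \eqref{int} has a nontrivial solution if and only if $\W_{\alpha,p}\sigma\not\equiv\infty$ and $\K_{\alpha,p,q}\sigma\not\equiv\infty$. Every nontrivial solution satisfies
\begin{equation}\label{two-sided}
u\approx(\W_{\alpha,p}\sigma)^{\frac{p-1}{p-1-q}}+\K_{\alpha,p,q}\sigma ,
\end{equation}
where the lower bound holds everywhere and the upper bound holds outside a set of capacity zero. For $\alpha=1$ the same is true of \eqref{pde}.} Accordingly, all our statements about \eqref{int} with $\alpha=1$ apply to \eqref{pde} as well.

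Replacing the integrals in $\rho$ by suprema, we obtain the maximal functions
\begin{align*}
\M_{\alpha,p}\mu(x)&=\sup_{\rho>0}\left[\frac{\mu(B(x,\rho))}{\rho^{n-\alpha p}}\right]^{\frac1{p-1}},\\
\N_{\alpha,p,q}\sigma(x)&=\sup_{\rho>0}\left[\frac{\kappa(B(x,\rho))^{\frac{q(p-1)}{p-1-q}}}{\rho^{n-\alpha p}}\right]^{\frac1{p-1}}.
\end{align*}
They are pointwise dominated by constant multiples of the corresponding potentials. Sharpening an analogue of Wolff's inequality \cite{HW} found in \cite{V1}, Verbitsky \cite[Theorems 1.1 and 1.7]{V2} proved the reverse estimate
\begin{equation}\label{wolff-w}
\|\K_{\alpha,p,q}\sigma\|_{L^r(w)}\le C\,\|\N_{\alpha,p,q}\sigma\|_{L^r(w)},\qquad\sigma\in\Mp,
\end{equation}
for Lebesgue measure $dw=dx$ and $r>\frac{n(p-1)}{n-\alpha p}$. He concluded that a nontrivial solution $u\in L^r(\R^n)$ exists if and only if $\N_{\alpha,p,q}\sigma\in L^r(\R^n)$. Sufficient conditions in terms of $\W_{\alpha,p}\sigma$ are given in \cite{SV}.

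The prototype of \eqref{wolff-w} is the inequality
\begin{equation}\label{mw}
\|\W_{\alpha,p}\mu\|_{L^r(w)}\le C\,\|\M_{\alpha,p}\mu\|_{L^r(w)},\qquad\mu\in\Mp.
\end{equation}
Muckenhoupt and Wheeden \cite{MW} established it for $p=2$ and $w\in A_\infty$. Nonlinear versions are in \cite{JPW}, \cite{HJ}, and variants for Hausdorff content and for local $A_\infty$ weights are in \cite{CC}, \cite{O}. To our knowledge, the measures $w$ for which \eqref{mw} holds have not been characterized, even for $p=2$.

We give such a characterization for both \eqref{wolff-w} and \eqref{mw}. For $w\in\Mp$ and a ball $B=B(x_0,\rho)$, set
\[
T_r(B)=\int_{\R^n}\Big(\frac{\rho}{\rho+|x-x_0|}\Big)^{\frac{(n-\alpha p)r}{p-1}}dw(x).
\]
These integrals are finite for all balls or for none. In the second case the right-hand sides of \eqref{wolff-w} and \eqref{mw} are infinite for all nonzero $\sigma$ and $\mu$, and no nontrivial solution lies in $L^r(w)$. So only the first case is of interest. We write $w\in\mathcal C_r$ if $w\neq0$, the integrals $T_r(B)$ are finite, and there are $C,\delta>0$ such that
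\begin{equation}\label{Cr}
w(E)\le C\left[\frac{\capa(E)}{\capa(B)}\right]^{\delta}T_r(B)
\end{equation}
for all balls $B$ and all compact sets $E\subset B$.

\begin{Thm}\label{thm1}
Let $1<p<\infty$, $0<\alpha<\frac np$, $0<q<p-1$, and $p-1<r<\infty$. Let $w\in\Mp$, $w\neq0$, and $T_r(B(0,1))<\infty$. The following statements are equivalent.

{\rm(i)} The enhanced Wolff inequality \eqref{wolff-w} holds.

{\rm(ii)} For every nonzero $\sigma\in\Mp$, equation \eqref{int} has a nontrivial solution in $L^r(w)$ if and only if $\N_{\alpha,p,q}\sigma\in L^r(w)$.

{\rm(iii)} The Muckenhoupt--Wheeden inequality \eqref{mw} holds.

{\rm(iv)} $w\in\mathcal C_r$.

{\rm(v)} For every $\epsilon>0$ there is $\delta>0$ such that $w(E)\le\epsilon\,T_r(B)$ whenever $B$ is a ball, $E\subset B$ is compact, and $\capa(E)\le\delta\capa(B)$.

If they hold, then $\|u\|_{L^r(w)}\approx\|\N_{\alpha,p,q}\sigma\|_{L^r(w)}$ for every nontrivial solution $u$, with constants independent of $\sigma$ and $u$.
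\end{Thm}

The measure $w$ need not be doubling or absolutely continuous. For $dw=dx$, the integrals $T_r(B)$ are finite exactly when $r>\frac{n(p-1)}{n-\alpha p}$, and \eqref{Cr} holds, so we recover the theorem of \cite{V2}.

Smaller exponents, including $r\le p-1$, and Lorentz spaces are covered by the next theorem.

\begin{Thm}\label{thm2}
Let $p,\alpha,q$ be as above, and let $w\in\mathcal C_{r_0}$ for some $r_0>p-1$. If $0<r<r_0$ and $0<v\le\infty$, then \eqref{wolff-w}, \eqref{mw}, statement {\rm(ii)}, and the last assertion of Theorem \ref{thm1} hold with $L^{r,v}(w)$ in place of $L^r(w)$.
\end{Thm}

The range of $r$ in Theorem \ref{thm1} cannot be enlarged.

\begin{Thm}\label{thm3}
Let $p,\alpha,q$ be as above, and let $0<r\le p-1$. Condition {\rm(v)} is still necessary for each of \eqref{wolff-w} and \eqref{mw}. However, there is $w\in\mathcal C_r$ for which both inequalities fail.
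\end{Thm}

We do not characterize the admissible measures when $r\le p-1$. For $r<p-1$, that problem contains the problem of deciding when the constant in \eqref{kappa} is finite; see Remark \ref{rem}.

We single out two consequences. The first concerns Riesz potentials and the fractional maximal function $M_\beta f=\M_{\beta/2,2}(|f|\,dx)$.

\begin{Cor}\label{cor1}
Let $0<\beta<n$ and $1<r<\infty$, and let $w\in\Mp$ satisfy $\int(1+|x|)^{(\beta-n)r}dw<\infty$. The inequality
\[
\|\I_\beta f\|_{L^r(w)}\le C\,\|M_\beta f\|_{L^r(w)}
\]
holds for all locally integrable $f\ge0$ if and only if \eqref{Cr} holds with $p=2$ and $\alpha=\beta/2$.
\end{Cor}

The second includes a criterion for the integrability of solutions on subspaces and on fractal sets.

\begin{Cor}\label{cor2}
{\rm(a)} If $w$ is an $A_\infty$ weight, the conclusions of Theorem \ref{thm2} hold for all $0<r<\infty$ and $0<v\le\infty$.

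{\rm(b)} Let $w\ne0$ satisfy $w(B(x,\rho))\approx\rho^k$ for all $x\in\operatorname{supp}w$ and $\rho>0$, and let $r>(p-1)\max(1,\frac{k}{n-\alpha p})$. Then statements {\rm(i)--(v)} hold if and only if $k>n-\alpha p$.
\end{Cor}

Condition \eqref{Cr} is modeled on the $C_p$ condition for singular integrals, with capacity in place of volume. Muckenhoupt \cite{Mu} showed that $C_p$ is necessary for the $L^p(w)$ bound of the Hilbert transform by the maximal function, and conjectured that it is sufficient. Sawyer \cite{Sa} proved that $C_{p+\epsilon}$ is sufficient; Theorem \ref{thm2} is of this type. The conjecture was recently proved by Lerner and Ombrosi \cite{LO}, and the equivalence of (iii) and (iv) is a potential-theoretic counterpart of their theorem.

Our proof has three features in common with \cite{LO}: cubes along which the averages grow rapidly are summed separately, several shifted grids are used at once, and the tails are absorbed into a truncated sum. The central tool of \cite{LO} is an entropy estimate for the density of $w$, based on a reverse H\"older inequality. This is not available for singular measures. We use instead a capacitary estimate for counting functions, and select cubes so that the mass decreases geometrically along every chain.

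Sec.~\ref{sec2} places both potentials in the framework of superadditive set functions and collects some facts on capacities. In Sec.~\ref{sec3} we prove the main inequality for such set functions, and construct the test measures needed for necessity. The results stated above are deduced in Sec.~\ref{sec4}.

\section{Nonlinear potentials}\label{sec2}

From now on we omit the subscripts $\alpha,p,q$, write $\|\nu\|=\nu(\R^n)$, and set
\[
d=n-\alpha p,\qquad\theta=\frac1{p-1},\qquad s=\frac{p-1}{p-1-q},\qquad t=r\theta .
\]
Thus $0<d<n$, $q\theta+\frac1s=1$, and $r>p-1$ means $t>1$.

A function $A$ on Borel sets, with values in $[0,\infty]$ and $A(\emptyset)=0$, is \textit{superadditive} if $A(E)\ge\sum A(E_j)$ for every finite family of disjoint sets $E_j\subset E$. For $0<\gamma<\infty$, let
\[
G_\gamma A(x)=\left(\int_0^\infty\left[\frac{A(B(x,\rho))}{\rho^d}\right]^\gamma\frac{d\rho}\rho\right)^{\frac1\gamma},\quad
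G_\infty A(x)=\sup_{\rho>0}\frac{A(B(x,\rho))}{\rho^d}.
\]
Since $A$ is monotone, these functions are lower semicontinuous, and $G_\infty A\le C\,G_\gamma A$. With $A_\sigma(E)=\kappa_\sigma(E)^{qs}$ we have
\begin{equation}\label{ident}
\begin{aligned}
\W\mu&=(G_\theta\mu)^\theta,&\qquad\M\mu&=(G_\infty\mu)^\theta,\\
\K\sigma&=(G_\theta A_\sigma)^\theta,&\N\sigma&=(G_\infty A_\sigma)^\theta.
\end{aligned}
\end{equation}
Note that $\kappa_\sigma(E)^q$, being a supremum of integrals, is monotone and subadditive both in $E$ and in $\sigma$.

\begin{Lem}\label{lem-super}
The set function $A_\sigma$ is superadditive. For every ball $B$ of radius $\rho$,
\begin{equation}\label{sigma-A}
\rho^{-d}\sigma(B)\le C\,[\rho^{-d}A_\sigma(B)]^{1/s}.
\end{equation}
In particular, $(\W\sigma)^s\le C\,(G_{\theta/s}A_\sigma)^\theta$.
\end{Lem}

\begin{proof}
Let $E_j\subset E$ be disjoint. Take probability measures $\nu_j$ and finite numbers $0\le k_j\le\int_{E_j}(\W\nu_j)^qd\sigma$. For $\nu=\sum k_j^s\nu_j$ we have $\W\nu\ge k_j^{s\theta}\W\nu_j$, and therefore
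\[
\kappa(E)^q\Big(\sum k_j^s\Big)^{q\theta}\ge\int_E(\W\nu)^qd\sigma\ge\sum k_j^{sq\theta+1}=\sum k_j^s .
\]
Hence $A_\sigma(E)\ge\sum k_j^s$, and we take the supremum over $\nu_j$ and $k_j$. Testing \eqref{kappa} with the Dirac mass at the center of $B$ gives $\kappa(B)^q\ge c\,\rho^{-dq\theta}\sigma(B)$, which is \eqref{sigma-A}.
\end{proof}

All cubes are half-open, with sides parallel to the axes. A cube $P$ has center $x_P$ and side $\ell(P)$, and $\D(P)$ consists of $P$ and the cubes obtained from it by repeated bisection. Given $A$, we put
\[
a_Q=\frac{A(Q)}{\ell(Q)^d},\qquad M_P=\sup_{Q\in\D(P)}a_Q\chi_Q .
\]
Clearly,
\begin{equation}\label{dyadic-below}
M_P\le C\,G_\infty A,\qquad\sum_{Q\in\D(P)}a_Q^\gamma\chi_Q\le C\,(G_\gamma A)^\gamma .
\end{equation}
If $A=\nu$ is a measure and $\gamma=\theta$, the last sum is denoted by $\W^P\nu$.

The next lemma is standard (see \cite{AH}, \cite{CV}); we indicate the proofs for the reader's convenience.

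\begin{Lem}\label{lem-cap}
Let $\nu,\sigma\in\Mp$, and let $F$ be a bounded Borel set.

{\rm(a)} $\nu(F)\le C\capa(F)\,\|\W\nu\|_{L^\infty(\nu)}^{p-1}$ if this norm is finite. If $\nu$ is carried by a cube $P$, then $\W\nu$ may be replaced by $\W^P\nu$.

{\rm(b)} If $F$ is compact and $\W\nu\ge\lambda$ on $F$, then $\capa(F)\le C\lambda^{1-p}\|\nu\|$.

{\rm(c)} If $\sigma\le\Gamma\capa$ on compact sets, then $\kappa_\sigma(F)^q\le C\,\Gamma^{q\theta}\sigma(F)^{1/s}$.
\end{Lem}

\begin{proof}
(a) Let $\nu_F=\nu|_F$. H\"older's inequality and Wolff's inequality \cite{HW} give
\[
\nu(F)\le\capa(F)^{\frac1p}\|\I_\alpha\nu_F\|_{L^{p'}}\le C\capa(F)^{\frac1p}\Big(\int\W\nu_F\,d\nu_F\Big)^{\frac1{p'}},
\]
which implies the first claim. A ball is covered by boundedly many dyadic cubes of comparable size. So if $\nu$ is carried by $P$, the last integral is at most
\[
C\sum_{Q\in\D(P)}\nu_F(Q)^{1+\theta}\ell(Q)^{-d\theta}=C\int\W^P\nu_F\,d\nu_F .
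\]

(b) The capacitary measure $\omega$ of $F$ satisfies $\|\omega\|=\capa(F)$ and $\W\omega\le C$ on $\operatorname{supp}\omega\subset F$; see \cite[Secs.~2.5 and 4.5]{AH}. On $\operatorname{supp}\omega$, therefore,
\[
\lambda\le\W\nu(x)\le C\sup_{\rho>0}\left[\frac{\nu(B(x,\rho))}{\omega(B(x,\rho))}\right]^\theta .
\]
The claim follows from the weak type $(1,1)$ bound for the centered maximal function with respect to $\omega$.

(c) By (b), $\sigma(F\cap\{\W\nu>\lambda\})\le\min(\sigma(F),C\Gamma\lambda^{1-p}\|\nu\|)$. Integrate against $q\lambda^{q-1}d\lambda$ and use $q<p-1$.
\end{proof}

\section{Main lemmas}\label{sec3}

For a cube $Q$, let
\[
T(Q)=\int_{\R^n}\Big(\frac{\ell(Q)}{\ell(Q)+|x-x_Q|}\Big)^{dt}dw(x).
\]
Then $w(3Q)\le C\,T(Q)$, and $T$ takes comparable values on intersecting cubes of comparable size. Since $\capa(B(x,\rho))=c\rho^d$, conditions \eqref{Cr} and (v) may be stated equivalently for cubes, with $\ell(Q)^d$ in place of $\capa(B)$.

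\textit{In Lemmas \ref{lem-tail}--\ref{lem-main} we assume that $t>1$, $w\ne0$, $T$ is finite, and condition {\rm(v)} holds.} Constants may depend on $w$ and on the exponents, but not on $A$ or on the cubes.

For $\mathcal F\subset\D(P)$, the $j$th \textit{generation} $\mathcal F^j$ consists of the cubes of $\mathcal F$ that are strictly contained in exactly $j$ cubes of $\mathcal F$. Each generation is a disjoint family.

Fix $\eta=d(t-1)/2$, and let $0<A(P)<\infty$. We call $Q\in\D(P)$ \textit{regular}, and write $Q\in\cR(P)$, if
\[
a_R\le\Big(\frac{\ell(R)}{\ell(Q)}\Big)^\eta a_Q\qquad\text{for all }R\in\D(P),\ R\supseteq Q.
\]
Thus $P\in\cR(P)$, and $a_Q>0$ for regular $Q$. If $R\in\cR(P)$, then $\cR(R)=\cR(P)\cap\D(R)$. Given $Q\in\D(P)$, a cube $R\supseteq Q$ in $\D(P)$ that maximizes $\ell(R)^{-\eta}a_R$ is regular, and $a_Q\le(\ell(Q)/\ell(R))^\eta a_R$. Summing a geometric series, we obtain for every $\gamma>0$
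\begin{equation}\label{reg}
\sum_{Q\in\D(P)}a_Q^\gamma\chi_Q\le C\sum_{Q\in\cR(P)}a_Q^\gamma\chi_Q .
\end{equation}

To pass from balls to cubes we use the one-third trick. Let $P_1,\dots,P_{2^n}$ be the cubes $x_P+\ell(P)(I_1\times\dots\times I_n)$, where each $I_i$ is $[-8,4)$ or $[-4,8)$. When these two intervals are bisected into pieces of length $L$, the two sets of endpoints are at distance $L/3$. Consequently:
\begin{equation}\label{third}
\parbox{0.8\textwidth}{every ball of radius $\rho\le\ell(P)$ that meets $P$ is contained in a cube $Q\in\bigcup_\tau\D(P_\tau)$ with $6\rho\le\ell(Q)<12\rho$.}
\end{equation}
We say that $A$ is \textit{carried by} $P$ if $A$ is superadditive, $A(E)=A(E\cap P)$ for all $E$, and $0<A(P)<\infty$. In that case $a_{P_\tau}=12^{-d}a_P$, and we put
\[
S_b=\sum_{\tau=1}^{2^n}\sum_{Q\in\D(P_\tau)}a_Q^b\,w(Q),\qquad b>0.
\]

Twice below we \textit{truncate}, that is, restrict all sums to cubes of side at least some $\ell_0\in(0,\ell(P))$. The sums then become finite. Estimate \eqref{reg} and the next lemma remain valid after truncation, with the same constants, because their proofs only pass from a cube to cubes that are at least as large.

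\begin{Lem}\label{lem-tail}
Let $A$ be carried by $P$, let $b>0$, and let $P'$ be one of $P,P_1,\dots,P_{2^n}$. Suppose that $c_Q\ge0$ and
\begin{equation}\label{tail-hyp}
\sum_{Q\in\D(R)}c_Q\Big(\frac{\ell(Q)}{\ell(R)}\Big)^{dt}\le C_0\,a_R^b,\qquad R\in\D(P').
\end{equation}
Then $\sum_{Q\in\D(P')}c_Q\,T(Q)\le CC_0\,[a_P^b\,T(P)+S_b]$.
\end{Lem}

\begin{proof}
Let $Q\in\D(P')$. Sorting the points $x$ by the smallest $R\supseteq Q$ in $\D(P')$ with $x\in3R$, if there is one, we find
\[
T(Q)\le C\sum_{Q\subseteq R\subseteq P'}\Big(\frac{\ell(Q)}{\ell(R)}\Big)^{dt}w(3R)+C\Big(\frac{\ell(Q)}{\ell(P')}\Big)^{dt}T(P').
\]
By \eqref{tail-hyp},
\[
\sum_Qc_QT(Q)\le CC_0\Big[\sum_{R\in\D(P')}a_R^b\,w(3R)+a_P^b\,T(P)\Big].
\]
The boundedly many $R$ with $\ell(R)>\ell(P)/(2\sqrt n)$ contribute at most $Ca_P^bT(P)$. For any other $R$ with $a_R>0$, \eqref{third} gives $Q\in\bigcup_\tau\D(P_\tau)$ with $3R\subset Q$ and $\ell(Q)\le C\ell(R)$. Then $a_R^bw(3R)\le Ca_Q^bw(Q)$, and each $Q$ arises from boundedly many $R$.
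\end{proof}

Condition (v) is used only in the following lemma.

\begin{Lem}\label{lem-absorb}
Let $A$ be carried by $P$, and let $0<b\le1$. Then
\[
\sum_{Q\in\cR(P)}a_Q^b\,T(Q)\le C\Big[a_P^b\,T(P)+\sum_\tau\int M_{P_\tau}^b\,dw\Big].
\]
\end{Lem}

\begin{proof}
We truncate at $\ell_0$ and prove the estimate uniformly in $\ell_0$. Let $P'$ be as in Lemma \ref{lem-tail}, and let $R\in\D(P')$ with $a_R>0$. The cubes $Q\in\cR(P')\cap\D(R)$ of side $2^{-m}\ell(R)$ satisfy $a_Q\ge2^{-m\eta}a_R$ by regularity, and $\sum a_Q\le2^{md}a_R$ by superadditivity. Hence
\[
\sum a_Q^b\le(2^{-m\eta}a_R)^{b-1}\sum a_Q\le2^{m(d+\eta)}a_R^b .
\]
Since $d+\eta<dt$, condition \eqref{tail-hyp} holds for $c_Q=a_Q^b$, $Q\in\cR(P')$, and $c_Q=0$ otherwise. Thus
\begin{equation}\label{sig-S}
\sum_{Q\in\cR(P')}a_Q^b\,T(Q)\le C\,[a_P^b\,T(P)+S_b].
\end{equation}
It remains to estimate $S_b$.

Let $R$ be a cube with $a_R>0$ and $\ell(R)\ge\ell_0$. Let $E_N(R)$ be the set of points lying in at least $N$ cubes $Q\in\D(R)$ with $\ell(Q)\ge\ell_0$ and $a_Q\ge a_R/2$. By superadditivity, we can distribute the mass $A(R)$ from parents to children so as to obtain a measure $\nu$ with $\|\nu\|=A(R)$ and $\nu(Q)\ge A(Q)$ for all $Q\in\D(R)$ with $\ell(Q)\ge\ell_0$. Then $\W\nu\ge cNa_R^\theta$ on $E_N(R)$. By Lemma \ref{lem-cap}(b), compact subsets of $E_N(R)$ have capacity at most $CN^{1-p}\ell(R)^d$. Therefore (v) gives
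\begin{equation}\label{count}
w(E_N(R))\le\varphi(N)\,T(R),\qquad\lim_{N\to\infty}\varphi(N)=0,
\end{equation}
with $\varphi$ independent of $A$, $R$, and $\ell_0$.

Fix $\tau$, and let $\mathcal F_k=\{Q\in\cR(P_\tau):2^k<a_Q\le2^{k+1}\}$, $k\in\mathbb Z$. Each generation of $\mathcal F_k$ lies in $\{M_{P_\tau}>2^k\}$. Also, every $Q\in\mathcal F_k^{j+N}$ is contained in $E_N(R)$ for some $R\in\mathcal F_k^j$. Treating the first $N$ generations separately and applying \eqref{count} to the others, we get
\[
\sum_{Q\in\mathcal F_k}w(Q)\le N\,w(\{M_{P_\tau}>2^k\})+\varphi(N)\sum_{R\in\mathcal F_k}T(R).
\]
Multiply by $2^{kb}$ and sum over $k$ and $\tau$. By \eqref{reg} and \eqref{sig-S},
\[
S_b\le CN\sum_\tau\int M_{P_\tau}^b\,dw+C\varphi(N)\,[a_P^b\,T(P)+S_b].
\]
As $S_b$ is finite, it can be absorbed once $N$ is large enough. Now use \eqref{sig-S} with $P'=P$.
\end{proof}

Applying Lemma \ref{lem-absorb} twice, we upgrade the qualitative condition (v) to exponential decay.

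\begin{Lem}\label{lem-decay}
There are $0<b\le\min(1,\theta)$ and $C,c>0$ such that, for every superadditive $A$ and every cube $P$ with $0<A(P)<\infty$,
\begin{equation}\label{decay}
\sum_{j\ge k}\ \sum_{Q\in\cR(P)^j}a_Q^b\,T(Q)\le C\,2^{-ck}a_P^b\,T(P),\qquad k\ge0.
\end{equation}
\end{Lem}

\begin{proof}
We use a familiar iteration. Suppose that $P\in\mathcal F\subset\D(P)$, and that numbers $0\le c_Q<\infty$ satisfy $\sum_{Q\in\mathcal F\cap\D(R)}c_Q\le C_0c_R$ for all $R\in\mathcal F$, with $C_0>1$. Then the sums $Y_k=\sum_{j\ge k}\sum_{Q\in\mathcal F^j}c_Q$ satisfy $Y_k\le C_0(Y_k-Y_{k+1})$, so that
\begin{equation}\label{iter}
Y_k\le C_0\,(1-C_0^{-1})^k\,c_P .
\end{equation}

\textit{Step 1.} Let $\mathcal F$ be the family of $Q\in\D(P)$ such that $a_Q\ge a_R$ for all $R\in\D(P)$ containing $Q$. Define a superadditive function by
\[
A'(E)=\sup\Big\{\sum\ell(Q_i)^d:\ Q_i\in\mathcal F\text{ disjoint},\ Q_i\subset E\Big\},
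\]
and let $a'_Q=A'(Q)/\ell(Q)^d$. If disjoint cubes $Q_i\in\mathcal F$ lie in $R\in\D(P)$, then $a_R>0$ and
\[
\sum\ell(Q_i)^d\le\sum A(Q_i)/a_R\le\ell(R)^d .
\]
Thus $a'_R\le1$ on $\D(P)$, with equality on $\mathcal F$. In particular, the cubes of $\mathcal F$ are regular for $A'$. For an arbitrary cube $R$, the set $R\cap P$ is covered by at most $2^n$ cubes of $\D(P)$ of side less than $2\ell(R)$, chosen so that each $Q_i\subset R$ lies in one of them. Hence $a'_R\le2^{n+d}$ for all cubes $R$.

For $R\in\mathcal F$, apply Lemma \ref{lem-absorb} with $b=1$ to $R$ and $A'(\,\cdot\cap R)$. It gives $\sum_{Q\in\mathcal F\cap\D(R)}T(Q)\le C\,T(R)$. By \eqref{iter}, there is $c_1>0$ with
\[
w\Big(\bigcup_{Q\in\mathcal F^k}Q\Big)\le C\,2^{-c_1k}\,T(P).
\]
The number $a_Q$ increases by at most the factor $2^d$ from a parent to a child. So a point where $M_P>2^{dk}a_P$ lies in a cube of $\mathcal F^k$. Fix $0<b\le\min(1,\theta)$ with $db<c_1$. It follows that
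\begin{equation}\label{max-b}
\int M_P^b\,dw\le C\,a_P^b\,T(P).
\end{equation}

\textit{Step 2.} Let $R\in\cR(P)$. Apply Lemma \ref{lem-absorb} to $R$ and $A(\,\cdot\cap R)$, and use \eqref{max-b} for this set function on each of the shifted cubes $R_\tau$. We obtain $\sum_{Q\in\cR(R)}a_Q^bT(Q)\le C\,a_R^bT(R)$. Since $\cR(R)=\cR(P)\cap\D(R)$, estimate \eqref{decay} follows from \eqref{iter}.
\end{proof}

We can now prove the main inequality. Its exponent $t$ is the same as the one in the definition of $T$.

\begin{Lem}\label{lem-main}
For every $0<\gamma<\infty$ and every superadditive $A$,
\[
\int_{\R^n}(G_\gamma A)^t\,dw\le C\int_{\R^n}(G_\infty A)^t\,dw .
\]
\end{Lem}

\begin{proof}
For $\gamma>t$ we have $(G_\gamma A)^\gamma\le(G_\infty A)^{\gamma-t}(G_tA)^t$, so we may assume $\gamma\le t$. We may also assume that $X=\int(G_\infty A)^tdw$ is finite, so that $A$ is finite on bounded sets. By monotone convergence, it suffices to consider $A$ carried by a cube $P$. Then
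\[
G_\infty A(x)\ge c\,A(P)\,(\ell(P)+|x-x_P|)^{-d}.
\]
This shows that $a_P^tT(P)\le CX$, and that the radii $\rho>\ell(P)$ contribute at most $C\,G_\infty A$ to $G_\gamma A$. By \eqref{third},
\[
G_\gamma A\le C\,G_\infty A+C\sum_\tau g_\tau,\qquad g_\tau=\Big(\sum_{Q\in\D(P_\tau)}a_Q^\gamma\chi_Q\Big)^{\frac1\gamma}.
\]
We truncate, and show that the finite number $Z=\sum_\tau\int g_\tau^t\,dw$ is at most $CX$, uniformly in $\ell_0$. Notice that $S_t\le Z$, because $\gamma\le t$.

\textit{Step 1: a pointwise estimate.} Fix $\tau$, and write $g=g_\tau$, $M=M_{P_\tau}$. For $Q\in\D(P_\tau)$, let $a_Q^*$ be the maximum of $a_R$ over the cubes $R\in\D(P_\tau)$ containing $Q$. For integers $k$ and $i\ge0$, set
\[
\mathcal Q_{k,i}=\{Q\in\cR(P_\tau):\ 2^k<a_Q^*\le2^{k+1},\ \ 2^{k-i}<a_Q\le2^{k-i+1}\}.
\]
These families partition $\cR(P_\tau)$. Let $h_{k,i}=\sum_{Q\in\mathcal Q_{k,i}}\chi_Q$; this function vanishes where $M\le2^k$. Fix an integer $j_0\ge2/d$, and let $L>j_0+1$ be a large number. Put $\tilde h_{k,i}=h_{k,i}$ where $h_{k,i}>L2^{i\gamma/2}$, and $\tilde h_{k,i}=0$ elsewhere. By \eqref{reg},
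\begin{align*}
g^\gamma&\le C\sum_{k:\,2^k<M}\ \sum_{i\ge0}2^{(k-i)\gamma}\big(L2^{i\gamma/2}+\tilde h_{k,i}\big)\\
&\le CL\,M^\gamma+C\,M^{\gamma/2}\sup_{k,i}2^{k\gamma/2}\tilde h_{k,i}
\le CL\,M^\gamma+C\sup_{k,i}2^{k\gamma}\tilde h_{k,i}^2 .
\end{align*}
Therefore
\begin{equation}\label{g-est}
\int g^t\,dw\le CL^{t/\gamma}X+C\sum_{k,i}2^{kt}\int\tilde h_{k,i}^{2t/\gamma}\,dw .
\end{equation}

\textit{Step 2: the counting functions.} Let $\mathcal H_{k,i}=\mathcal Q_{k,i}^{j_0}$. The function $\tilde h_{k,i}$ vanishes outside the cubes of $\mathcal H_{k,i}$. If $x\in H\in\mathcal H_{k,i}$ and $h_{k,i}(x)=m$, then $x$ lies in a cube $Q\in\cR(H)^j$ with $j\ge m-j_0-1$ and $a_Q\ge a_H/2$. Lemma \ref{lem-decay}, applied to $H$, gives
\[
w(\{x\in H:\ h_{k,i}(x)=m\})\le C\,2^{-cm}\,T(H).
\]
Multiply by $m^{2t/\gamma}$ and sum over $m>L2^{i\gamma/2}$. Since $2^k<2^ia_H$, we obtain, with $\mathcal H_i=\bigcup_k\mathcal H_{k,i}$,
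\begin{equation}\label{h-est}
\sum_k2^{kt}\int\tilde h_{k,i}^{2t/\gamma}\,dw\le C\,2^{it}\exp(-cL2^{i\gamma/2})\sum_{H\in\mathcal H_i}a_H^t\,T(H).
\end{equation}

\textit{Step 3: decrease of mass along chains.} We claim that
\begin{equation}\label{drop}
H,H'\in\mathcal H_i,\quad H\subsetneq H'\quad\Longrightarrow\quad A(H)\le\tfrac12A(H').
\end{equation}
Let $H\in\mathcal H_{k,i}$ and $H'\in\mathcal H_{k',i}$. We have $k'\le k$, since $a^*$ does not decrease on passing to subcubes, and $k'\ne k$, since $\mathcal H_{k,i}$ is a disjoint family. Let $H^0$ be the maximal cube of $\mathcal Q_{k,i}$ containing $H$. Then $a^*_{H^0}>2^k\ge a^*_{H'}$, which forces $H^0\subsetneq H'$. Moreover, $\ell(H)\le2^{-j_0}\ell(H^0)$ and $a_H\le2a_{H^0}$. Thus
\[
A(H)\le2^{1-j_0d}A(H^0)\le\tfrac12A(H'),
\]
as claimed.

Let $R\in\D(P_\tau)$. By \eqref{drop}, every cube $H$ in the $j$th generation of $\mathcal H_i\cap\D(R)$ has $A(H)\le2^{-j}A(R)$. By superadditivity, the sum of $A(H)$ over this generation is at most $A(R)$. Since $t>1$,
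\[
\sum_{H\in\mathcal H_i\cap\D(R)}A(H)^t\le\sum_{j\ge0}\big(2^{-j}A(R)\big)^{t-1}A(R)=C\,A(R)^t .
\]
Dividing by $\ell(R)^{dt}$, we obtain \eqref{tail-hyp} with $b=t$, $c_H=a_H^t$ on $\mathcal H_i$, and $c_Q=0$ otherwise. Hence, uniformly in $i$,
\[
\sum_{H\in\mathcal H_i}a_H^t\,T(H)\le C\,[a_P^t\,T(P)+S_t]\le C\,(X+Z).
\]

Combining this with \eqref{g-est} and \eqref{h-est}, and summing over $\tau$, we arrive at
\[
Z\le CL^{t/\gamma}X+C\,(X+Z)\sum_{i\ge0}2^{it}\exp(-cL2^{i\gamma/2}).
\]
The constants do not depend on $L$, and the series tends to zero as $L\to\infty$. For $L$ large enough we conclude that $Z\le CX$.
\end{proof}

The last lemma does not involve $w$. It provides a single measure $\sigma$ that tests both \eqref{wolff-w} and \eqref{mw}.

\begin{Lem}\label{lem-test}
Let $E$ be a nonempty compact subset of a cube $P$, and let $\capa(E)<\epsilon\,\ell(P)^d$.

{\rm(a)} There is a measure $\mu$ on $P$ with $\|\mu\|=\ell(P)^d$ and $\W^P\mu\ge c\,\epsilon^{-\theta}$ on $E$.

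{\rm(b)} If $\epsilon\le\epsilon_0$, there is a measure $\sigma$ on $P$, with bounded density, such that
\begin{gather}
\M\sigma(x)+\N\sigma(x)\le C\Big(\frac{\ell(P)}{\ell(P)+|x-x_P|}\Big)^{d\theta},\qquad x\in\R^n,\label{test-up}\\
\min(\W\sigma,\K\sigma)\ge c\log\frac1\epsilon\quad\text{on }E.\label{test-low}
\end{gather}
The constants $C,c,\epsilon_0>0$ depend only on $n,\alpha,p,q$.
\end{Lem}

\begin{proof}
(a) Let $\mathcal G$ be the family of cubes in $\D(P)$ of side $2^{-m}\ell(P)$ that meet $E$, and let $E'$ be their union. Since $\capa$ is an outer capacity, we can fix $m$ so that $\capa(E')<\epsilon\,\ell(P)^d$. Consider the measures on $E'$ of total mass $\ell(P)^d$ that have constant density on each cube of $\mathcal G$. Let $\mu$ minimize, among them, the energy
\[
\sum_{Q\in\D(P),\ \ell(Q)\ge2^{-m}\ell(P)}\mu(Q)^{1+\theta}\,\ell(Q)^{-d\theta}.
\]
For $Q\in\D(P)$, put
\[
e_Q=\Big[\frac{\mu(Q)}{\ell(Q)^d}\Big]^\theta,\qquad U_Q=\sum_{Q\subseteq R\subseteq P}e_R .
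\]
The derivative of the energy with respect to $\mu(Q)$, $Q\in\mathcal G$, is $(1+\theta)U_Q$. Hence there is a number $\mathcal E$ such that $U_Q\ge\mathcal E$ for all $Q\in\mathcal G$, with equality if $\mu(Q)>0$. The proper subcubes of $Q\in\mathcal G$ contribute at most $Ce_Q$ to $\W^P\mu$, because $d<n$. Thus $\W^P\mu\le C\mathcal E$ $\mu$-a.e. Lemma \ref{lem-cap}(a) gives $\ell(P)^d\le C\capa(E')\,\mathcal E^{p-1}$, that is, $\mathcal E\ge c\,\epsilon^{-\theta}$. This proves (a).

(b) Let $\Lambda=4(1+2^{d\theta})$. Then $U_P=1$, and $U_Q$ increases by at most the factor $\Lambda/4$ from a parent to a child. Let $J$ be the largest integer with $\Lambda^J\le\mathcal E$. For small $\epsilon_0$ we have $J\ge c\log\frac1\epsilon$.

For $1\le j\le J$, let $\mathcal P_j$ be the family of maximal cubes with $U_Q\ge\Lambda^j$. It is a finite family that covers $E'$, and $U_Q<\Lambda^{j+1}$ for $Q\in\mathcal P_j$. In particular, no cube belongs to two of these families. Define
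\[
d\sigma_j=\Lambda^{-j(p-1)}\sum_{Q\in\mathcal P_j}\frac{\mu(Q)}{|Q|}\chi_Q\,dx,\qquad\sigma=\sum_{j=1}^J\sigma_j .
\]
Let $R\in\D(P)$. If $R$ is not strictly contained in a cube of $\mathcal P_j$, then
\begin{equation}\label{case1}
\frac{\sigma_j(R)}{\ell(R)^d}=\big(\Lambda^{-j}e_R\big)^{p-1},\qquad e_R\le U_R<\Lambda^{j+1}.
\end{equation}
If $R\subsetneq Q\in\mathcal P_j$, then
\begin{equation}\label{case2}
\frac{\sigma_j(R)}{\ell(R)^d}=\big(\Lambda^{-j}e_Q\big)^{p-1}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{n-d}\le C\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{n-d}.
\end{equation}
It follows that $\W^P\sigma_j\le C$ on the cubes of $\mathcal P_j$. By Lemma \ref{lem-cap}(a) and (c), $\kappa_{\sigma_j}(R)^q\le C\sigma_j(R)^{1/s}$. For fixed $R$, the right-hand sides of \eqref{case1} and of \eqref{case2} are dominated by convergent geometric series as $j$ varies. Therefore
\[
\kappa_\sigma(R)^q\le C\sum_j\sigma_j(R)^{1/s}\le C\,\ell(R)^{d/s},\qquad\sigma(R)\le C\,\ell(R)^d .
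\]
Covering $B\cap P$ by boundedly many cubes, we get $\sigma(B)+A_\sigma(B)\le C\min(\rho,\ell(P))^d$ for every ball $B$ of radius $\rho$. Both terms vanish if $B$ misses $P$. This proves \eqref{test-up}.

For $1\le j\le J$, let $\mathcal Z_j=\{R\in\D(P):\Lambda^{j-1}\le U_R<\Lambda^j/2\}$. Take $R\in\mathcal Z_j$ and $\nu=\sigma_j|_R$. On each cube $Q\in\mathcal P_j$ contained in $R$, \eqref{case1} gives
\[
\W^P\nu\ge\Lambda^{-j}(U_Q-U_R)\ge\tfrac12 .
\]
Testing \eqref{kappa} with $\nu$, we find $\kappa_\sigma(R)^q\,\sigma_j(R)^{q\theta}\ge c\,\sigma_j(R)$, that is, $A_\sigma(R)\ge c\,\sigma_j(R)$. Also $\sigma(R)\ge\sigma_j(R)$. The families $\mathcal Z_j$ are pairwise disjoint, so \eqref{dyadic-below} and \eqref{case1} yield
\[
\min(\W\sigma(x),\K\sigma(x))\ge c\sum_{j=1}^J\Lambda^{-j}\sum_{R\in\mathcal Z_j,\ R\ni x}e_R .
\]
Let $x\in E$. The smallest cube $R\ni x$ with $U_R<\Lambda^j/2$ has $U_R\ge2\Lambda^{j-1}$. The cubes $R\ni x$ with $U_R<\Lambda^{j-1}$ contribute less than $\Lambda^{j-1}$ to this sum. Hence the inner sum above is at least $\Lambda^{j-1}$, and \eqref{test-low} follows.
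\end{proof}

\section{Proofs of the main theorems and corollaries}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Clearly (iv) implies (v).

Suppose that (v) holds. Let $E\subset P$ be compact, $\capa(E)<\epsilon\,\ell(P)^d$, and take $A=\mu$ from Lemma \ref{lem-test}(a), so that $a_P=1$. Let $b\le\theta$ be as in Lemma \ref{lem-decay}. On $E$ we have
\[
\sum_{Q\in\D(P)}a_Q^b\chi_Q\ge(\W^P\mu)^{b/\theta}\ge c\,\epsilon^{-b}.
\]
Integrating against $w$, and using \eqref{reg} and \eqref{decay} with $k=0$, we get $w(E)\le C\epsilon^bT(P)$. Thus (iv) holds with $\delta=b$. In particular, $w$ vanishes on Borel sets of capacity zero.

Next, apply Lemma \ref{lem-main} with $\gamma=\theta$ to $A=A_\sigma$ and to $A=\mu$, for arbitrary $\sigma,\mu\in\Mp$. In view of \eqref{ident}, this gives (i) and (iii). Taking $\gamma=\theta/s$ as well, and using Lemma \ref{lem-super}, we obtain
\[
\|(\W\sigma)^s+\K\sigma\|_{L^r(w)}\le C\,\|\N\sigma\|_{L^r(w)} .
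\]
If the right-hand side is finite, then $\W\sigma$ and $\K\sigma$ are finite at some point, and a nontrivial solution exists. Estimate \eqref{two-sided} holds $w$-a.e., and $\N\sigma\le C\K\sigma$. This proves (ii) and the last assertion of the theorem.

Suppose now that (i) or (iii) holds. Applying it to the measure $\sigma$ of Lemma \ref{lem-test}(b), we obtain
\begin{equation}\label{nec}
w(E)\le C\Big(\log\frac1\epsilon\Big)^{-r}T(P)\quad\text{if }\capa(E)<\epsilon\,\ell(P)^d,\ \ \epsilon\le\epsilon_0 .
\end{equation}
This implies (v).

It remains to show that (ii) implies (i). The maps $\K$ and $\N$ are homogeneous of the same degree in $\sigma$. So if (i) fails, there are $\sigma_j\in\Mp$ with $\|\N\sigma_j\|_{L^r(w)}\le2^{-j}$ and $\|\K\sigma_j\|_{L^r(w)}\ge j$. Let $\sigma=\sum\sigma_j$. Since $\kappa_\sigma^q$ is subadditive in $\sigma$,
\[
(\N\sigma)^{p-1-q}\le\sum_j(\N\sigma_j)^{p-1-q}.
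\]
Minkowski's inequality gives $\N\sigma\in L^r(w)$. Thus $\N\sigma$ is finite at some point, and $\sigma$ is locally finite by \eqref{sigma-A}. But $\K\sigma\ge\K\sigma_j$ for all $j$, so $\K\sigma\notin L^r(w)$. By the lower bound in \eqref{two-sided}, no nontrivial solution belongs to $L^r(w)$, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t_0=r_0\theta>1$, and let $A$ be superadditive. For $\lambda>0$, define $A^\lambda(E)=\sup\sum A(B_i)$, where the supremum is over finite families of disjoint balls $B_i\subset E$ centered at points where $G_\infty A\le\lambda$. Then $A^\lambda$ is superadditive, $A^\lambda\le A$, and
\[
G_\gamma A^\lambda=G_\gamma A\quad\text{on }\{G_\infty A\le\lambda\}.
\]
If a ball $B$ of radius $\rho$ contains a point $x$ with $G_\infty A(x)\le\lambda$, then $A^\lambda(B)\le A(B(x,2\rho))\le\lambda(2\rho)^d$. Otherwise $A^\lambda(B)=0$. Hence $G_\infty A^\lambda\le2^d\min(G_\infty A,\lambda)$. By Lemma \ref{lem-main} for $A^\lambda$, with the exponent $t_0$,
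\begin{align*}
w(\{G_\gamma A>\lambda\})&\le w(\{G_\infty A>\lambda\})+C\lambda^{-t_0}\int\min(G_\infty A,\lambda)^{t_0}dw\\
&\le C\sum_{j\ge0}2^{-jt_0}\,w(\{G_\infty A>2^{-j}\lambda\}).
\end{align*}
Let $t=r\theta<t_0$. The sequence $2^{kt}w(\{G_\gamma A>2^k\})$ is thus dominated by the convolution of $2^{kt}w(\{G_\infty A>2^k\})$ with $(2^{-j(t_0-t)})_{j\ge0}$. This convolution is bounded on $\ell^{v/r}(\mathbb Z)$ for all $0<v\le\infty$. Consequently,
\[
\|(G_\gamma A)^\theta\|_{L^{r,v}(w)}\le C\,\|(G_\infty A)^\theta\|_{L^{r,v}(w)},\qquad0<\gamma<\infty .
\]
The conclusions follow from \eqref{ident}, Lemma \ref{lem-super}, and \eqref{two-sided}, as in the preceding proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have $\I_\beta\mu=(n-\beta)\W_{\beta/2,2}\mu$, so sufficiency is contained in Theorem \ref{thm1}. The measure in Lemma \ref{lem-test}(b) has bounded density. Hence the inequality for functions already implies \eqref{nec}, and therefore \eqref{Cr}.
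\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
(a) An $A_\infty$ weight is doubling, so $T_{r_0}$ is finite for all large $r_0$. For $E\subset B$ we have $w(E)\le C(|E|/|B|)^\epsilon w(B)$ with some $\epsilon>0$, and $|E|^{d/n}\le C\capa(E)$ by Sobolev's inequality. Thus $w\in\mathcal C_{r_0}$ for all large $r_0$, and Theorem \ref{thm2} applies.

(b) The integrals $T_r(B)$ are finite because $dt>k$. Let $k>d$, and let $B$ be a ball of radius $\rho$ that meets $\operatorname{supp}w$. Then $\W(w|_B)\le C\rho^{(k-d)\theta}$. By Lemma \ref{lem-cap}(a), for compact $E\subset B$,
\[
w(E)\le C\rho^{k-d}\capa(E)\le C\,\frac{\capa(E)}{\capa(B)}\,w(2B),
\]
so $w\in\mathcal C_r$. If $k\le d$, compact subsets of $\operatorname{supp}w$ have finite $d$-dimensional Hausdorff measure. Hence they have capacity zero \cite[Sec.~5.1]{AH}, and (v) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
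The derivation of \eqref{nec} is valid for every $r>0$, which proves the first statement.

Now let $t\le1$. Take a self-similar Cantor set $F\subset B(0,1)$ of dimension $d$, with a probability measure $\mu$ on $F$ such that $\mu(B(x,\rho))\approx\rho^d$ for $x\in F$ and $0<\rho\le1$. For $k\ge1$, let $F_k$ be the open $2^{-k}$-neighborhood of $F$. Let $\mu_k$ be the convolution of $\mu$ with normalized Lebesgue measure on $B(0,2^{-k})$. Then $\mu_k$ is a probability measure on $F_k$, and
\begin{align}
\mu_k(B(x,\rho))&\le C\min(1,\rho^d,2^{k(n-d)}\rho^n),&&x\in\R^n,\ \rho>0,\label{mu-up}\\
\mu_k(B(x,\rho))&\ge c\,\rho^d,&&x\in F_j,\ j\le k,\ 2^{2-j}\le\rho\le1.\label{mu-low}
\end{align}
By \eqref{mu-up}, $\W\mu_k\le Ck$. Hence $\mu_k\le Ck^{p-1}\capa$ on compact sets, by Lemma \ref{lem-cap}(a). Fix $0<\beta<dt$, and define $w=w_0+w_1$, where
\begin{equation}\label{example}
w_0=\sum_{k\ge1}k^{-1-r}\mu_k,\qquad dw_1=(1+|x|)^{\beta-n}\,dx .
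\end{equation}

We check that $w\in\mathcal C_r$. The integrals $T_r(B)$ are finite, since $\beta<dt$. The weight $w_1$ belongs to $A_\infty$, so it satisfies \eqref{Cr}, as in the proof of Corollary \ref{cor2}(a). To treat $w_0$, let $\delta=\beta/d<t$, and let $E\subset B$ be compact, where $B$ has radius $\rho$ and meets $B(0,2)$. The two upper bounds for $\mu_k$ give
\[
\mu_k(E)\le C\min(1,\rho)^{d(1-\delta)}\big(k^{p-1}\capa(E)\big)^\delta .
\]
Since $\delta(p-1)<r$, we can sum over $k$ to obtain
\[
w_0(E)\le C\Big[\frac{\capa(E)}{\rho^d}\Big]^\delta\min(\rho^d,\rho^\beta).
\]
If $\rho\le1$, then $\rho^d\le\rho^{dt}\le C\,T_r(B)$; this is where $t\le1$ is used. If $\rho>1$, then $\rho^\beta\le Cw_1(B)\le C\,T_r(B)$. Thus $w\in\mathcal C_r$.

Let $m\ge8$ and $\sigma_m=m^{-q}\mu_m$. Lemma \ref{lem-cap}(c) gives $A_{\sigma_m}(B)\le C\mu_m(B)$ for all balls. Hence, by \eqref{mu-up},
\[
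\N\sigma_m(x)\le C\,\M\mu_m(x)\le C(1+|x|)^{-d\theta}.
\]
So both maximal functions are bounded in $L^r(w)$, uniformly in $m$.

On the other hand, let $4\le j\le m/2$, $x\in F_j$, $2^{3-j}\le\rho\le1$, and $B=B(x,\rho)$. Put $\nu=\mu_m|_B$, so that $\|\nu\|\le C\rho^d$. By \eqref{mu-low}, $\W\nu\ge c(m-j)\ge cm/2$ on $F_m\cap B(x,\rho/2)$, and this set has $\mu_m$-measure at least $c\rho^d$. Testing \eqref{kappa} with $\nu$, we find $A_{\sigma_m}(B)\ge c\rho^d$. Together with \eqref{mu-low}, this shows that
\[
\min(\K\sigma_m,\W\mu_m)\ge cj\quad\text{on }F_j,\qquad4\le j\le m/2 .
\]
Consequently,
\[
\int\min(\K\sigma_m,\W\mu_m)^r\,dw\ge c\sum_{4\le j\le m/2}\frac1j\longrightarrow\infty\quad\text{as }m\to\infty,
\]
and both \eqref{wolff-w} and \eqref{mw} fail.
\end{proof}

\begin{Rem}\label{rem}
Let $0<r<p-1$, and let $w_1$ be as in \eqref{example}. Let $w_0$ be any measure on $B_0=B(0,1)$ with $w_0(B(x,\rho))\le C\rho^d$ for all balls. Then \eqref{mw} holds for $w=w_0+w_1$ if and only if
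\begin{equation}\label{trace}
\|\W\nu\|_{L^r(w_0)}\le C\,\|\nu\|^\theta,\qquad\nu\in\Mp,
\end{equation}
which is \eqref{kappa} with $\sigma=w_0$ and $q=r$.

To see this, write $\nu=\nu'+\nu''$ with $\nu'=\nu|_{2B_0}$. On $B_0$ we have
\[
\|\nu'\|^\theta+\W\nu''\le C\inf_{B_0}\W\nu,\qquad\W\nu''\le C\|\nu\|^\theta .
\]
If \eqref{trace} holds, the first bound gives $\|\W\nu\|_{L^r(w_0)}\le C\|\W\nu\|_{L^r(w_1)}$, and \eqref{mw} follows from Corollary \ref{cor2}(a).

Conversely, since $w(B(x,\rho))\le C\rho^d$, Vitali's covering lemma gives $w(\{\M\nu'>\lambda\})\le C\lambda^{1-p}\|\nu\|$. Also, $\M\nu'(x)\le C\|\nu\|^\theta|x|^{-d\theta}$ outside $4B_0$. As $r<p-1$, it follows that $\|\M\nu'\|_{L^r(w)}\le C\|\nu\|^\theta$. So \eqref{mw} for $\nu'$, combined with the second bound above, implies \eqref{trace}.
\end{Rem}

\end{document}
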